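\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\cc}{\mathscr{C}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\sect}[1]{\bigskip\noindent{\sc #1}\par\nopagebreak}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\stat}[2]{\smallskip\noindent{\sc #1.} {\it #2}\par\smallskip}
\newcommand{\pf}{\noindent{\it Proof.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A short proof of Serre's theorems on the invariants of alternating groups}

\bigskip

This note gives a short proof of the two main theorems of [Se 24]: over a field $k$ of characteristic $\neq 2$, the mod 2 cohomological invariants and the Witt invariants of $A_n$ form free modules of rank $1+\lfloor n/4\rfloor$, with explicit bases built from the trace form.

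\smallskip

The proof rests on three classical facts, listed in \S1. The theorems are stated in \S2.

\smallskip

Serre derives them from a detection theorem, which he deduces from the splitting principle for Weyl groups of type $\sf D$ ([Hi 20], [GH 22]). He then computes the invariants of a product of copies of $A_4$, takes the part fixed by a normalizer, and passes from $n=4m$ to the other values of $n$. Here these steps are replaced by one exact sequence, valid when $\cc$ is either mod 2 cohomology or the Witt ring:
\[
0\longrightarrow \cc(k)\longrightarrow \Inv_k(A_n,\cc)\stackrel{\Delta}{\longrightarrow}\Inv_k(A_{n-4},\cc)\longrightarrow 0 .
\]
The operator $\Delta$ is defined in \S3. Its kernel is found in \S4, by joining an \'etale algebra to the split algebra in a pencil of even polynomials. In \S5 the theorems follow by induction on $n$, and the detection theorem comes out as a corollary. We use no splitting principle, no versal torsor and no result on the invariants of $S_n$; nor do we use the Milnor conjectures.

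\smallskip

Several ideas are borrowed. The operator $\Delta$, and the induction based on it, are modelled on Garrel's shifting operator for the invariants of Witt classes ([Ga 20], \S3). The computations of \S3 are essentially those made for $A_4$ in [Se 24], \S\S5.1--5.2, and the odd degree reduction of \S4.1 comes from [Se 24], \S4.3. Showing that an invariant is constant because it has no residue along a discriminant is the method of [Se 03], \S24, and of [GH 22]; here it is applied once, on a line.

\smallskip
\noindent{\it Conventions.} All fields are extensions of a fixed field $k$ of characteristic $\neq 2$. Homomorphisms of Galois groups are continuous. The groups $A_0$ and $A_1$ are trivial.

\sect{\S1. Reminders}

\sub{1.1. The rings $H(K)$ and $W(K)$.}

Let $\Gamma_K$ be the absolute Galois group of a field $K$. Let $H(K)=\bigoplus_d H^d(\Gamma_K,\mathbb F_2)$, and let $W(K)$ be the Witt ring of $K$. Throughout, $\cc$ denotes either $H$ or $W$. For $x\in K^\times$, define $[x]\in\cc(K)$ by
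\[
[x]=(x)\in H^1(K)\ \text{ if }\cc=H,\qquad [x]=\form{x}-1\ \text{ if }\cc=W .
\]
It depends only on the square class of $x$. Put $e=[-1]$; thus $e=-2$ if $\cc=W$. In both cases $[1]=0$ and $[x]^2=e[x]$.

\sub{1.2. Three classical facts.}

\noindent(A) {\it The ring $\cc(K((s)))$ is a free $\cc(K)$-module with basis $\{1,[s]\}$.}

See [Se 03], \S7, for $H$, and [La 05], VI.1, for $W$. In particular we may view $\cc(K)$ as a subring of $\cc(K((s)))$, and hence of $\cc(K(s))$. The coefficient of $[s]$ is the residue (the second residue, for $W$).

\smallskip
\noindent(B) {\it An element of $\cc(K(t))$ whose residue at every monic irreducible polynomial $P\in K[t]$ is zero belongs to $\cc(K)$.}

See [Se 03], \S9, for $H$, and [Mi 70], th.~5.3, for $W$.

\smallskip
\noindent(C) {\it If $K'/K$ is finite of odd degree, then $\cc(K)\to\cc(K')$ is injective.}

For $H$ this follows from corestriction; for $W$ it is Springer's theorem [Sp 52].

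\smallskip
We shall use (B) in the following form.

\stat{Lemma 1.2.1}{Let $\alpha\in\cc(K(t))$. Suppose that, for every finite extension $K'/K$ and every $\tau\in K'$, the embedding $K(t)\to K'((s))$, $t\mapsto\tau+s$, sends $\alpha$ into $\cc(K')$. Then $\alpha\in\cc(K)$.}

\pf Given $P$, take $K'=K[t]/(P)$ and let $\tau$ be the class of $t$. The embedding induces the identity on residue fields. Its ramification index is the multiplicity of $\tau$ as a root of $P$; this is $1$ or a power of the characteristic, hence is odd. So the embedding multiplies the residue at $P$ by a unit: by the ramification index for $H$ ([Se 03], \S8), and by a form of rank one for $W$, as one sees on diagonal forms. The residue of $\alpha$ at $P$ is therefore zero, and (B) applies.

\sub{1.3. Torsors and invariants.}

Let $G$ be a finite group. We identify $G$-torsors over $K$, up to isomorphism, with $G$-conjugacy classes of homomorphisms $\varphi:\Gamma_K\to G$. The trivial torsor is written $1$. Torsors under $\{\pm1\}$ are square classes of elements $x\in K^\times$.

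An {\it invariant} $a$ of $G$ assigns an element $a(T)\in\cc(K)$ to each $G$-torsor $T$ over each field $K$, compatibly with $k$-embeddings of fields. The invariants form a $\cc(k)$-module $\Inv_k(G,\cc)$, which contains $\cc(k)$ as the submodule of constant invariants.

The next lemma is well known (cf.\ [Se 03], \S\S16, 27).

\stat{Lemma 1.3.1}{If $a\in\Inv_k(\{\pm1\}\times G,\cc)$, there are unique $a_0,a_1\in\Inv_k(G,\cc)$ such that $a(x,T)=a_0(T)+a_1(T)[x]$ for all $K$, all $x\in K^\times$ and all $G$-torsors $T$ over $K$.}

\pf By (A), there are unique $a_0(T),a_1(T)\in\cc(K)$ such that
\[
a(t,T)=a_0(T)+a_1(T)[t]\quad\text{in }\cc(K((t))).
\]
Being unique, they are compatible with field extensions. The $K$-embedding $K((t))\to K((s))$, $t\mapsto xs^2$, turns this equation into the required one. That equation thus holds in $\cc(K((s)))$, and hence in $\cc(K)$.

\sect{\S2. Invariants of $A_n$: the statements}

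\sub{2.1. $A_n$-torsors.}

An $A_n$-torsor $T$ over $K$ gives an action of $\Gamma_K$ on $\{1,\dots,n\}$, hence an \'etale $K$-algebra $L_T$ of rank $n$. The algebras so obtained are those whose discriminant is a square. Two torsors have isomorphic algebras if and only if their homomorphisms are conjugate under $S_n$.

Let $q_n(T)$ be the trace form $\theta\mapsto\operatorname{Tr}_{L_T/K}(\theta^2)$. Its Stiefel--Whitney classes and its exterior powers define invariants
\[
w_i(q_n)\in\Inv_k(A_n,H),\qquad \la^iq_n\in\Inv_k(A_n,W),
\]
which we take to be $0$ for $i<0$. Recall that, for $q=\form{x_1,\dots,x_n}$,
\[
w(q)=\sum_i w_i(q)=\prod_j\bigl(1+(x_j)\bigr),\qquad
\la_z(q)=\sum_i z^i\la^iq=\prod_j\bigl(1+\form{x_j}z\bigr).
\]

\sub{2.2. Statement of the results.}

The following are th.~3.4.1 and th.~3.4.2 of [Se 24]. They hold for every $n\geqslant0$.

\stat{Theorem 2.2.1}{The $H(k)$-module $\Inv_k(A_n,H)$ is free, with basis the $w_{2i}(q_n)$, $0\leqslant i\leqslant\lfloor n/4\rfloor$.}

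\stat{Theorem 2.2.2}{The $W(k)$-module $\Inv_k(A_n,W)$ is free, with basis the $\la^iq_n$, $0\leqslant i\leqslant\lfloor n/4\rfloor$.}

Both will be proved in \S5.1. Since the $w_{2i}(q_n)$ are homogeneous, th.~2.2.1 also shows that $\Inv_k(A_n,H)$ is the direct sum of its homogeneous parts, which is the module considered in [Se 24].

\sect{\S3. The operator $\Delta$}

\sub{3.1. Definition.}

Suppose that $n\geqslant4$. Let $V\simeq\{\pm1\}^2$ be the normal subgroup of order 4 of $S_4$. Embed $V\times A_{n-4}$ in $A_n$, with $V$ acting on $\{1,2,3,4\}$ and $A_{n-4}$ on the other points. Two elements $x,y\in K^\times$ and an $A_{n-4}$-torsor $T$ over $K$ then define an $A_n$-torsor $(x,y,T)$. Its algebra is
\[
\bigl(K[X]/(X^2-x)\otimes K[X]/(X^2-y)\bigr)\times L_T .
\]
Put $\pi(x,y)=[x][y]-e[x]-e[y]$.

\stat{Proposition 3.1.1}{For each $a\in\Inv_k(A_n,\cc)$ there is a unique $\Delta a\in\Inv_k(A_{n-4},\cc)$ such that, for all $x,y,T$,
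\[
a(x,y,T)=a(1,1,T)+\pi(x,y)\,\Delta a(T).
\]
The map $\Delta$ is $\cc(k)$-linear and vanishes on constants.}

\pf Two applications of lemma 1.3.1 give unique invariants $a_0,\dots,a_3$ of $A_{n-4}$ with
\[
a(x,y,T)=a_0(T)+a_1(T)[x]+a_2(T)[y]+a_3(T)[x][y].
\]
The three involutions of $V$ are conjugate in $A_4$, and $A_4$ commutes with $A_{n-4}$. So the $A_n$-torsors $(x,1,T)$, $(1,x,T)$ and $(x,x,T)$ are isomorphic. Comparing the coefficients of $[x]$, we get
\[
a_1=a_2=a_1+a_2+ea_3,\qquad\text{i.e.}\qquad a_1=a_2=-ea_3 .
\]
Thus $\Delta a=a_3$ has the required property. The other assertions follow from the uniqueness of $a_3$.

\sub{3.2. Effect of $\Delta$ on the trace form.}

\stat{Proposition 3.2.1}{One has
\[
\Delta w_{2i}(q_n)=w_{2i-2}(q_{n-4}),\qquad
\Delta\la^iq_n=\la^{i-1}q_{n-4}+2\la^{i-2}q_{n-4}+\la^{i-3}q_{n-4}.
\]}

\pf The trace form of $(x,y,T)$ is $p\perp q_{n-4}(T)$, where
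\[
p=\form{2,2x}\otimes\form{2,2y}\simeq\form{1,x,y,xy}.
\]
For $\cc=H$, the relation $[x]^2=e[x]$ gives
\[
w(p)=(1+[x])(1+[y])(1+[x]+[y])=1+\pi(x,y).
\]
For $\cc=W$, we have $p=([x]+2)([y]+2)=4+\pi(x,y)$, hence
\[
\la_z(p)=1+pz+(2p-2)z^2+pz^3+z^4=(1+z)^4+\pi(x,y)(z+2z^2+z^3).
\]
Multiply these formulas by $w(q_{n-4}(T))$ and $\la_z(q_{n-4}(T))$ respectively, and take the coefficient of $\pi(x,y)$.

\sect{\S4. The kernel of $\Delta$}

\medskip
In this section $n\geqslant4$. Write $n=2r+\eps$, with $\eps\in\{0,1\}$.

\stat{Theorem 4.0.1}{If $a\in\Inv_k(A_n,\cc)$ and $\Delta a=0$, then $a$ is constant.}

The proof is given in \S4.4, after three lemmas.

\sub{4.1. Even polynomials.}

If $g\in K[Y]$ is monic of degree $r$, put
\[
L(g)=K[X]/\bigl(X^\eps g(X^2)\bigr).
\]
The roots of $X^\eps g(X^2)$ are $\pm\theta_1,\dots,\pm\theta_r$, together with $0$ if $\eps=1$, where the $\theta_i^2$ are the roots of $g$. Multiplying their differences gives
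\[
\disc\bigl(X^\eps g(X^2)\bigr)=(-1)^rg(0)\cdot\bigl(2^rg(0)^\eps\disc g\bigr)^2 .
\]
Hence $L(g)$ is the algebra of an $A_n$-torsor if and only if $g$ is separable and $g(0)=(-1)^rc^2$ for some $c\in K^\times$.

\stat{Lemma 4.1.1}{Let $T$ be an $A_n$-torsor over an infinite field $K$. After an extension of $K$ of odd degree, $L_T$ is isomorphic to some $L(g)$.}

\pf The number of involutions of $S_n$ which are products of $r$ disjoint transpositions is $n!/(2^rr!)=1\cdot3\cdot5\cdots$, which is odd. The group $\Gamma_K$ acts on them by conjugation, and one of its orbits has odd order. After an extension of odd degree, we may thus assume that $\Gamma_K$ fixes such an involution $\sigma$. Then $\sigma$ defines an automorphism of $L_T$.

Consider the subspace $\{\theta\in L_T:\sigma\theta=-\theta\}$. Over a separable closure of $K$, and for a suitable order of the coordinates, it consists of the vectors $(\theta_1,-\theta_1,\dots,\theta_r,-\theta_r)$, followed by $0$ if $\eps=1$. Those with distinct coordinates form a nonempty Zariski open subset. As $K$ is infinite, this subset has a $K$-point $\theta$. This element generates $L_T$, and its characteristic polynomial has the form $X^\eps g(X^2)$.

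\sub{4.2. Choice of a pencil.}

\stat{Lemma 4.2.1}{Let $K$ be infinite, with algebraic closure $\bar K$. Let $g\in K[Y]$ be monic and separable of degree $r$, with $g(0)=(-1)^rc^2$, $c\in K^\times$. There is a separable polynomial $g_1=\prod_{i=1}^r(Y-b_i^2)$, with $b_i\in K^\times$ and $b_1\cdots b_r=c$, such that $(1-\tau)g+\tau g_1$ has at least $r-1$ distinct roots for every $\tau\in\bar K$.}

\pf Let $\mathcal A$ be the affine space over $\bar K$ of monic polynomials of degree $r$ with constant term $(-1)^rc^2$; it has dimension $r-1$. Let $Z_j\subset\mathcal A$ be the set of those with at most $j$ distinct roots. The elements of $\mathcal A$ whose roots have multiplicities $\nu_1,\dots,\nu_j$ are parametrized by points of the hypersurface $y_1^{\nu_1}\cdots y_j^{\nu_j}=c^2$ of $\mathbb G_m^j$. Hence $\dim Z_j\leqslant j-1$ (and $Z_0$ is empty).

It follows that $Z_{r-1}$, and all the lines joining $g$ to a point of $Z_{r-2}$, lie in a closed subset $Z$ of dimension $\leqslant r-2$. The map $(b_i)\mapsto\prod(Y-b_i^2)$ from $\{b_1\cdots b_r=c\}\simeq\mathbb G_m^{r-1}$ to $\mathcal A$ is surjective over $\bar K$, and the $K$-points of $\mathbb G_m^{r-1}$ are Zariski dense. So one of them has an image $g_1$ outside $Z$. Then $g_1$ is separable, and the line through $g$ and $g_1$ does not meet $Z_{r-2}$.

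\sub{4.3. The effect of a double root.}

Let $M=K((s))$, and let a bar denote reduction mod $s$. By Hensel's lemma:

\smallskip
\noindent$(*)$ {\it If $f\in K[[s]][X]$ is monic and $\bar f$ is separable, then $M[X]/(f)\simeq K[X]/(\bar f)\otimes_KM$.}

\stat{Lemma 4.3.1}{Let $h\in K[[s]][Y]$ be monic of degree $r$. Suppose that $\bar h(0)\neq0$ and that $\bar h$ has at least $r-1$ distinct roots in $\bar K$. Let $T$ be an $A_n$-torsor over $M$ with algebra $L(h)$. If $\Delta a=0$, then $a(T)\in\cc(K)$.}

\pf Let $\varphi:\Gamma_M\to A_n$ define $T$. If $\bar h$ is separable, so is $X^\eps\bar h(X^2)$. By $(*)$, $\varphi$ then factors through $\Gamma_K$; so $T$ comes from $K$, and $a(T)\in\cc(K)$.

Otherwise $\bar h$ has one double root $u\neq0$, and its other roots are simple. We have $u\in K$: indeed $u$ has no other conjugate, and an inseparable root would have multiplicity $\geqslant3$. Hensel's lemma gives a factorization $h=h_1h_2$ into monic polynomials, with $\bar h_1=(Y-u)^2$ and $\bar h_2$ separable. Then
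\[
L(h)=B\times L',\qquad B=M[X]/\bigl(h_1(X^2)\bigr),\qquad L'=M[X]/\bigl(X^\eps h_2(X^2)\bigr).
\]
By $(*)$, the algebra $L'$ comes from $K$. The ring $K[[s]][Y]/(h_1)$ is complete and local, and $Y/u$ has image $1$ in its residue field; so $Y/u$ is a square in this ring. Therefore $B$ is biquadratic:
\[
B\simeq M[Y]/(h_1)\ \otimes_M\ M[X]/(X^2-u).
\]

Consequently an $S_n$-conjugate of $\varphi$ has the form $(\varphi_1,\varphi_2)$, where $\varphi_1$ takes values in $V$, and $\varphi_2:\Gamma_M\to S_{n-4}$ factors through $\Gamma_K$. Since $\varphi$ and $\varphi_1$ are even, so is $\varphi_2$. The conjugating permutation may be chosen even, because the transposition $(1\,2)$ normalizes $V$ and commutes with $S_{n-4}$. Thus $T=(x,y,T')$, where $x,y\in M^\times$ and $T'$ is an $A_{n-4}$-torsor coming from $K$. As $\Delta a=0$, prop.~3.1.1 gives $a(T)=a(1,1,T')\in\cc(K)$.

\sub{4.4. Proof of theorem 4.0.1.}

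Let $T$ be an $A_n$-torsor over $K$. We have to show that $a(T)=a(1)$. By (A) we may assume that $K$ is infinite. By (C) and lemma 4.1.1 we may then assume that $L_T=L(g)$, with $g$ separable and $g(0)=(-1)^rc^2\neq0$. Choose $g_1$ as in lemma 4.2.1, and put
\[
g_t=(1-t)g+tg_1\in K[t][Y].
\]
This polynomial is monic, with constant term $(-1)^rc^2$. It is separable over $K(t)$, since it is so for $t=0$. By \S4.1, $L(g_t)$ is the algebra of an $A_n$-torsor $\mathcal T$ over $K(t)$. For $\tau$ in a finite extension $K'$ of $K$, let $\mathcal T_\tau$ be the torsor over $K'((s))$ deduced from $\mathcal T$ by $t\mapsto\tau+s$.

By $(*)$, the torsors $\mathcal T_0$ and $T$ have the same algebra over $K((s))$. Replacing $\mathcal T$ by an $S_n$-conjugate, we may assume that $\mathcal T_0=T$ over $K((s))$. The torsor $\mathcal T_1$ is trivial, again by $(*)$, because $X^\eps g_1(X^2)$ has $n$ distinct roots in $K$.

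Lemma 4.3.1, applied over $K'$ to $h=g_{\tau+s}$, shows that $a(\mathcal T_\tau)\in\cc(K')$ for every $\tau$. By lemma 1.2.1, $a(\mathcal T)$ is an element $\alpha$ of $\cc(K)$. Taking $\tau=0$ and $\tau=1$, we obtain $a(T)=\alpha=a(1)$ in $\cc(K((s)))$, hence in $\cc(K)$.

\sect{\S5. Proofs of theorems 2.2.1 and 2.2.2}

\sub{5.1. The induction.}

Let $m=\lfloor n/4\rfloor$. Put $u_i=w_{2i}(q_n)$ if $\cc=H$, and $u_i=\la^iq_n$ if $\cc=W$. In both cases $u_0=1$.

If $n\leqslant3$, the order of $A_n$ is odd, so every torsor becomes trivial over an extension of odd degree. By (C) every invariant is constant, and $\{u_0\}$ is a basis.

Let $n\geqslant4$. By induction, the analogous invariants $u'_0,\dots,u'_{m-1}$ of $A_{n-4}$ form a basis of $\Inv_k(A_{n-4},\cc)$. By prop.~3.2.1, $\Delta u_i$ is the sum of $u'_{i-1}$ and a $\mathbb Z$-linear combination of the $u'_j$ with $j<i-1$. Hence $\Delta u_1,\dots,\Delta u_m$ is also a basis of $\Inv_k(A_{n-4},\cc)$. By th.~4.0.1, the kernel of $\Delta$ is free with basis $u_0$. Therefore $u_0,u_1,\dots,u_m$ is a basis of $\Inv_k(A_n,\cc)$.

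This proves both theorems, together with the exact sequence of the introduction.

\sub{5.2. The detection theorem.}

Let $E_n=V^m\subset A_n$, the factors acting on $m$ consecutive blocks of four points. The following is th.~4.2.1 of [Se 24].

\stat{Corollary 5.2.1}{An invariant $a\in\Inv_k(A_n,\cc)$ which vanishes on all torsors coming from $E_n$ is zero.}

\pf It is enough to show that $a$ is constant, which is the case if $n\leqslant3$. Let $n\geqslant4$, and let $T$ be an $A_{n-4}$-torsor over $K$ coming from $E_{n-4}$. Then $a(t_1,t_2,T)=0$ over $K((t_1))((t_2))$. By (A), the coefficient $\Delta a(T)$ of $[t_1][t_2]$ is zero. By induction on $n$ we get $\Delta a=0$, and th.~4.0.1 applies.

\smallskip
\noindent{\it Remark.} The corollary also holds for invariants with values in the Grothendieck--Witt ring: an element of that ring is determined by its Witt class and its rank, and the rank of an invariant is constant.

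\bigskip
\centerline{\bf References}
\medskip

\noindent[Ga 20] N. Garrel, {\it Witt and cohomological invariants of Witt classes}, Ann. K-Theory {\bf5} (2020), 213--248; arXiv:1712.01748.

\noindent[GH 22] S. Gille \& C. Hirsch, {\it On the splitting principle for cohomological invariants of reflection groups}, Transformation Groups {\bf27} (2022), 1261--1285.

\noindent[Hi 20] C. Hirsch, {\it On the decomposability of mod $2$ cohomological invariants of Weyl groups}, Comment. Math. Helv. {\bf95} (2020), 765--809.

\noindent[La 05] T.Y. Lam, {\it Introduction to quadratic forms over fields}, A.M.S. GSM {\bf67}, 2005.

\noindent[Mi 70] J. Milnor, {\it Algebraic K-theory and quadratic forms}, Invent. math. {\bf9} (1969/1970), 318--344.

\noindent[Se 03] J-P. Serre, {\it Cohomological invariants, Witt invariants, and trace forms}, notes by S. Garibaldi, in {\it Cohomological invariants in Galois cohomology}, A.M.S. ULS {\bf28}, 2003, 1--100.

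\noindent[Se 24] J-P. Serre, {\it Invariants cohomologiques mod $2$ et invariants de Witt des groupes altern\'es}, arXiv:2401.12738; {\OE}uvres V, Springer, 2026, 645--671.

\noindent[Sp 52] T.A. Springer, {\it Sur les formes quadratiques d'indice z\'ero}, C.R.A.S. {\bf234} (1952), 1517--1519.

\end{document}
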